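\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\cH{\mathcal{H}}
\newcommand\tcH{\tilde{\mathcal{H}}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\fh{\mathfrak{h}}
\newcommand\sQ{\mathsf{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\bluedot[1]{\filldraw[blue] #1 circle (2pt)}
\tikzset{anchorbase/.style={>=stealth,baseline={([yshift=-0.5ex]current bounding box.center)}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
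\numberwithin{equation}{section}

\title[Heisenberg categorification without a basis theorem]{Higher level Heisenberg categorification without a basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Mackaay and Savage that the integral Heisenberg algebra of level $d$ is a subring of the Grothendieck ring of their diagrammatic category $\cH^\lambda$.  The Heisenberg relations come from an induction with block triangular $2 \times 2$ matrices.  Injectivity comes from an explicit model on multipartitions, verified by partial fractions.  The proof needs no description of morphism spaces and no theory of cyclotomic Hecke algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heisenberg algebra of level $d \ge 1$ has an integral form $\fh_d$, generated by two copies of the ring of symmetric functions.  The complete symmetric functions of the two copies are related by
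\begin{equation} \label{eq:heis}
  h_n^- h_m^+ = \sum_{k=0}^{\min\{m,n\}} \binom{d+k-1}{k} h_{m-k}^+ h_{n-k}^-.
\end{equation}

For $d=1$, Khovanov \cite{Kho14} realized $\fh_d$ inside the Grothendieck ring of a category of planar diagrams.  Mackaay and Savage \cite{MS18} attached such a category $\cH^\lambda$ to every dominant weight $\lambda$ of $\mathfrak{sl}_\infty$ of level $d$.  Their main theorem \cite[Th.~4.4]{MS18} gives, over any field of characteristic zero, an embedding of rings
\[
  \fh_d \hookrightarrow K_0(\cH^\lambda)
\]
that takes Schur functions to the classes of the objects cut out by Young idempotents.

The earlier proofs pass through a basis theorem for the morphism spaces of $\cH^\lambda$.  In \cite{MS18}, that theorem controls the error terms in the categorical form of \eqref{eq:heis}.  It rests in turn on an action on modules for degenerate cyclotomic Hecke algebras, and on the description of their centers in \cite{Bru08}.  Brundan \cite{Bru18} found a smaller presentation of the category, from which the action follows quickly, given the cyclotomic Mackey theorem; the work then lies in comparing the two presentations.  Brundan, Savage, and Webster \cite{BSW23} constructed the embedding independently and proved that it is also surjective.  They use a categorical comultiplication, the basis theorem, and results from algebraic $K$-theory, and obtain categorical commutation relations afterwards.

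In the current paper we prove the embedding theorem (Theorem~\ref{theo:main}) directly from the defining relations.  We do not reprove surjectivity.  There are two steps.

The first is to lift \eqref{eq:heis} to an isomorphism (Proposition~\ref{prop:key}).  We write down the map in one direction only, and leave the $n$ downward strands unsymmetrized.  In this form it is $S_n$-equivariant, and it is block triangular with respect to the last strand.  Invertibility therefore reduces to the case $n=1$.  A reflection exchanges $m$ and $n$, so the same argument reduces that case to $m=n=1$, where the defining relations apply.

The second step is injectivity.  Every nonzero ideal of $\fh_d$ contains a nonzero integer, so we need only show that the class of the unit object has infinite order.  For this we represent diagrams by explicit matrices indexed by walks on multipartitions (Proposition~\ref{prop:model}).  All the relations involving cups and caps are read off from one family of rational functions.

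Several ingredients are borrowed.  The maps in the first step are variants of those in \cite{Kho14,CL12,RS17,MS18}, and symmetric polynomials on thick strands are familiar from \cite{KLMS12} and \cite[\S8]{BSW23}.  The emphasis on the inversion relation (Lemma~\ref{lem:inversion}) is Brundan's.  The closest antecedent of the second step is the work of Koshida \cite{Kos}, who recovered Khovanov's level one relations in a planar algebra built on the Young graph in the manner of Jones \cite{Jon00}.  The crossing is given by Young's seminormal form (see \cite{AK94} for multipartitions), and generic parameters are also exploited in \cite{BSW23}.  The rational functions are those of Kerov \cite{Ker93}, whose connection with bubbles is due to Kvinge, Licata, and Mitchell \cite{KLM19}.  Our contributions are the triangularity and reflection argument, and the direct verification of the model in arbitrary level.  The only results we quote without proof are the Frobenius characteristic isomorphism and the isotopy invariance of diagrams in a pivotal category.

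Section~\ref{sec:category} recalls the category.  The first step occupies Section~\ref{sec:symmetrizers}, and Section~\ref{sec:K0} deduces the theorem, apart from the input supplied by the model of Section~\ref{sec:model}.  Section~\ref{sec:further} contains closing remarks.

\subsection*{Notation and conventions}

We fix a field $\kk$ of characteristic zero and a nonzero dominant integral weight $\lambda = \sum_{i \in \Z} \lambda_i \omega_i$, and put
\[
  d = \sum_i \lambda_i, \qquad \kappa = \sum_i i \lambda_i.
\]
The set $\N$ contains $0$.  Juxtaposition denotes the tensor product, $\circ$ denotes composition, and the name of an object also stands for its identity morphism.  We omit $\circ$ when computing inside a single endomorphism algebra.  Diagrams are read from bottom to top.

\section{The diagrammatic category} \label{sec:category}

This section restates the definition in \cite[\S2.1]{MS18} and collects a few known elementary facts, with proofs.

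\subsection{Definition}

The additive $\kk$-linear strict monoidal category $\tcH^\lambda$ has generating objects $F = \sQ_+$ and $E = \sQ_-$, drawn as upward and downward strands.  Its morphisms are linear combinations of diagrams of oriented strands with crossings and dots, taken up to planar isotopy and the relations below.  Every diagram is isotopic to one assembled from
\begin{gather*}
  x =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) -- (0,0.7); \bluedot{(0,0.3)};
  \end{tikzpicture}
  \ \colon F \to F, \qquad
  s =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) -- (0.6,0.7); \draw[->] (0.6,0) -- (0,0.7);
  \end{tikzpicture}
  \ \colon FF \to FF,
  \\
  \eta =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0.2) -- (0,0) arc (180:360:0.3) -- (0.6,0.2);
  \end{tikzpicture}
  \ \colon \one \to EF, \qquad
  \varepsilon =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,-0.2) -- (0,0) arc (180:0:0.3) -- (0.6,-0.2);
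  \end{tikzpicture}
  \ \colon FE \to \one,
  \\
  \eta' =
  \begin{tikzpicture}[anchorbase]
    \draw[<-] (0,0.2) -- (0,0) arc (180:360:0.3) -- (0.6,0.2);
  \end{tikzpicture}
  \ \colon \one \to FE, \qquad
  \varepsilon' =
  \begin{tikzpicture}[anchorbase]
    \draw[<-] (0,-0.2) -- (0,0) arc (180:0:0.3) -- (0.6,-0.2);
  \end{tikzpicture}
  \ \colon EF \to \one.
\end{gather*}
The two sideways crossings are
\begin{align*}
  t &= (EF\varepsilon) \circ (EsE) \circ (\eta FE) \colon FE \to EF, \\
  t' &= (\varepsilon' FE) \circ (EsE) \circ (EF\eta') \colon EF \to FE.
\end{align*}
Let $\eta_j = (Ex^j) \circ \eta$ and $\varepsilon'_j = \varepsilon' \circ (Ex^j)$.  Then $o_j = \varepsilon' \circ \eta_j$ is the counterclockwise bubble with $j$ dots, an element of the commutative ring $\End(\one)$.  For $0 \le r,j < d$, put
\[
  c_r = (-1)^r \det (o_{d+l-i})_{i,l=1,\dotsc,r},
  \qquad
  \varepsilon_j^\vee = \sum_{r=0}^{d-1-j} c_r \circ \varepsilon'_{d-1-j-r},
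\]
with $c_0=1$.  In the language of \cite{MS18}, the cap $\varepsilon_j^\vee$ carries the $j$-th dual dot.  In $\End(F^n)$, let $x_i$ be the dot on strand $i$ and $s_i$ the crossing of strands $i$ and $i+1$, counting from the right.  The defining relations are
\begin{gather}
  s_1^2 = 1, \qquad s_1s_2s_1 = s_2s_1s_2, \qquad x_2s_1 - s_1x_1 = 1 = s_1x_2 - x_1s_1, \label{rel:hecke} \\
  o_j = 0 \quad (j < d-1), \qquad o_{d-1} = 1, \qquad o_d = \kappa, \label{rel:bubble} \\
  (\varepsilon' F) \circ (Es) \circ (\eta F) = 0, \label{rel:curl} \\
  t' \circ t = 1_{FE}, \label{rel:FE} \\
  t \circ t' + \sum_{j=0}^{d-1} \eta_j \circ \varepsilon_j^\vee = 1_{EF}. \label{rel:EF}
\end{gather}
The category $\cH^\lambda$ is the idempotent completion of $\tcH^\lambda$.

We write $g^*$ for the rotation of a morphism $g$ through $180^\circ$.  The group $S_n$ acts on $F^n$ through the $s_i$, and on $E^n$ through the $s_i^*$.  Thus \emph{downward strands are counted from the left}.  For a partition $\mu$ of $n$ with minimal idempotent $e_\mu \in \kk S_n$, set
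\[
  \sQ_+^\mu = F^\mu = (F^n, e_\mu), \qquad \sQ_-^\mu = E^\mu = (E^n, e_\mu^*).
\]
In particular, $F^{(n)}$ and $E^{(n)}$ are the images of the symmetrizers.  They are $\one$ for $n=0$, and we take them to be zero for $n<0$.

\subsection{First consequences of the relations}

\begin{lem} \label{lem:dual}
  Relation \eqref{rel:bubble} alone implies that $\varepsilon_j^\vee \circ \eta_i = \delta_{i,j}$ for $0 \le i,j < d$.
\end{lem}

\begin{proof}
  With $m=i-j$, the composite is $\sum_{r=0}^{d-1-j} c_r o_{d-1+m-r}$, and the terms with $r>m$ vanish.  So it is $0$ if $m<0$, and $1$ if $m=0$.  If $m>0$, the matrix defining $c_m$ has ones on the subdiagonal and zeros below it.  Expansion along the first row gives $c_m = -\sum_{r<m} c_r o_{d-1+m-r}$, so the composite is zero.
\end{proof}

\begin{lem}[Inversion relation] \label{lem:inversion}
  The morphism $\alpha = (t, \eta_0, \dotsc, \eta_{d-1}) \colon FE \oplus \one^{\oplus d} \to EF$ is invertible.
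\end{lem}

\begin{proof}
  Let $\alpha'$ be the column with entries $t', \varepsilon_0^\vee, \dotsc, \varepsilon_{d-1}^\vee$.  Relation \eqref{rel:EF} says that $\alpha \circ \alpha' = 1$, so $\alpha' \circ \alpha$ is idempotent.  By \eqref{rel:FE} and Lemma~\ref{lem:dual}, it has the block form $\left(\begin{smallmatrix} 1 & B \\ C & 1 \end{smallmatrix}\right)$.  Squaring gives $2B=B$ and $2C=C$, whence $B=C=0$.
\end{proof}

\begin{lem}[Reflection] \label{lem:mirror}
  Reflecting diagrams in a vertical line and then reversing all orientations defines a linear automorphism $\Omega$ of $\cH^\lambda$.  It preserves composition, reverses tensor products, exchanges $F^{(n)}$ with $E^{(n)}$, and fixes $t$ and each $\eta_j$.
\end{lem}

\begin{proof}
  The operation respects isotopy and fixes $t$, $t'$, $\eta_j$, $\varepsilon'_j$, and $o_j$.  Hence it fixes \eqref{rel:bubble}, \eqref{rel:FE}, and \eqref{rel:EF}.  It takes the relations \eqref{rel:hecke} and \eqref{rel:curl} to their rotations through $180^\circ$, with the two dot relations interchanged.  Finally, it exchanges $s_i$ with $s_i^*$, and so exchanges the symmetrizers.
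\end{proof}

The next lemma will be used twice to check a braid relation.

\begin{lem} \label{lem:braid}
  Let $x_1,x_2,x_3$ be commuting elements of any ring, and let $s_1,s_2$ satisfy
  \[
    s_i^2 = 1, \qquad x_{i+1}s_i - s_ix_i = 1, \qquad s_1x_3 = x_3s_1, \qquad s_2x_1 = x_1s_2.
  \]
  Then $B = s_1s_2s_1 - s_2s_1s_2$ satisfies $Bx_i = x_{4-i}B$ for $i=1,2,3$.
\end{lem}

\begin{proof}
  Moving $x_1$ to the left gives
  \[
    s_1s_2s_1x_1 = x_3s_1s_2s_1 - 1 - s_1s_2, \qquad
    s_2s_1s_2x_1 = x_3s_2s_1s_2 - s_1s_2 - 1,
  \]
  so $Bx_1 = x_3B$.  Conjugating the second hypothesis by $s_i$ gives $s_ix_{i+1} - x_is_i = 1$.  The hypotheses therefore hold in the opposite ring, so $x_1B = Bx_3$.  They also show that $x_1+x_2+x_3$ commutes with $s_1$ and $s_2$, which gives the case $i=2$.
\end{proof}

\section{Symmetrizer relations} \label{sec:symmetrizers}

In this section we work in $\cH^\lambda$, using only isotopy, the relations \eqref{rel:hecke}, and Lemmas~\ref{lem:inversion}--\ref{lem:braid}.

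\subsection{Polynomials on cups}

For $f \in \kk[x_1,\dotsc,x_k]$, let $\sigma_i f$ be the result of exchanging $x_i$ and $x_{i+1}$, and put
\[
  \partial_i f = \frac{f - \sigma_i f}{x_{i+1}-x_i}, \qquad T_i f = \sigma_i f + \partial_i f.
\]
By \eqref{rel:hecke} and induction on the degree of $f$,
\begin{equation} \label{eq:slide}
  f s_i = s_i (\sigma_i f) + \partial_i f \quad \text{in } \End(F^k).
\end{equation}
Let $V_k$ be the space of polynomials of degree less than $d$ in each of $x_1,\dotsc,x_k$, and let $\Lambda_k$ be its subspace of symmetric polynomials.  Counting monomial symmetric polynomials gives
\begin{equation} \label{eq:dim}
  \dim \Lambda_k = \binom{d+k-1}{k}.
\end{equation}
The following lemma is a standard property of the polynomial representation.

\begin{lem} \label{lem:V}
  The operators $T_i$ define an action of $S_k$ on $V_k$, whose space of invariants is $\Lambda_k$.
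\end{lem}

\begin{proof}
  Both $\sigma_i$ and $\partial_i$ preserve $V_k$.  On the whole polynomial ring, the definitions give $T_i^2=1$ and $x_{i+1}T_i - T_ix_i = 1$.  Moreover, $T_i$ commutes with the other variables, and with $T_j$ for $|i-j|>1$.  The operator $T_iT_{i+1}T_i - T_{i+1}T_iT_{i+1}$ kills $1$, so it is zero by Lemma~\ref{lem:braid}.  Finally, $T_if - f = (1+x_i-x_{i+1}) \partial_i f$ vanishes exactly when $\sigma_i f = f$.
\end{proof}

We use two families of morphisms, suppressing their dependence on $m$.  First, consider the diagram $F^mE^n \to E^nF^m$ made of $mn$ crossings $t$.  It commutes with $S_m \times S_n$, because the identities
\[
  (Es) \circ (tF) \circ (Ft) = (tF) \circ (Ft) \circ (sE), \qquad
  (s^*F) \circ (Et) \circ (tE) = (Et) \circ (tE) \circ (Fs^*)
\]
are rotations of the braid relation.  It therefore restricts to an $S_n$-equivariant morphism
\[
  \tau_n \colon F^{(m)}E^n \to E^nF^{(m)}.
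\]

Second, let $\eta^{(k)} \colon \one \to E^kF^k$ consist of $k$ nested cups.  For $f \in V_k$, define
\[
  \phi(f) = (E^k e_{(m)}) \circ (E^k f F^{(m-k)}) \circ (\eta^{(k)} F^{(m-k)})
  \colon F^{(m-k)} \to E^kF^{(m)}.
\]
For $k=1$ we abbreviate $\phi_j = \phi(x_1^j)$.  Since a symmetrizer absorbs smaller ones,
\begin{equation} \label{eq:phi-product}
  \phi(x_1^{j_1} \dotsm x_k^{j_k}) = (E^{k-1}\phi_{j_k}) \circ \dotsb \circ (E\phi_{j_2}) \circ \phi_{j_1}.
\end{equation}

For parallel morphisms $g,g'$ with target $E^nF^{(m)}$, $n \ge 1$, write $g \equiv g'$ if
\[
  g - g' = \sum_{a=0}^{d-1} (E^{n-1}\phi_a) \circ g_a \quad \text{for some morphisms } g_a.
\]

\begin{lem} \label{lem:local}
  For $f \in V_k$, $1 \le i < k$, and $0 \le a,j < d$, we have
  \begin{align}
    (s_i^* F^{(m)}) \circ \phi(f) &= \phi(T_if), \label{eq:equivariant} \\
    (s^*F^{(m)}) \circ (E\phi_j) \circ \phi_a &\equiv 0, \label{eq:cup-cup} \\
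    (s^*F^{(m)}) \circ (E\phi_j) \circ \tau_1 &\equiv (E\tau_1) \circ (\phi_jE). \label{eq:cup-through}
  \end{align}
\end{lem}

\begin{proof}
  Sliding $s_i^*$ around the cups replaces $f$ by $fs_i$.  Applying \eqref{eq:slide} and absorbing the crossing into $e_{(m)}$ gives \eqref{eq:equivariant}.  Since $T_1$ preserves $V_2$, the congruence \eqref{eq:cup-cup} follows from \eqref{eq:phi-product} and \eqref{eq:equivariant}.

  The two sides of \eqref{eq:cup-through} have the form $(E^2e_{(m)}) \circ (gF^{(m-1)}) \circ \tau_1$, with $g = (s^*F) \circ (E\eta_j)$ on the left and $g = (Et) \circ (\eta_jE)$ on the right.  The difference of these two morphisms $E \to EEF$ is
  \[
    \begin{tikzpicture}[anchorbase]
      \draw[->] (-0.6,0.3) -- (-0.6,0) arc (180:360:0.6) -- (0.6,0.3);
      \draw[->] (0,0.3) -- (0,-1);
      \bluedot{(0.6,-0.05)} node[anchor=west,color=black] {$\scriptstyle j$};
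    \end{tikzpicture}
    \ -\
    \begin{tikzpicture}[anchorbase]
      \draw[->] (-0.6,0.3) -- (-0.6,0) arc (180:360:0.6) -- (0.6,0.3);
      \draw[->] (0,0.3) -- (0,-1);
      \bluedot{(-0.6,-0.05)} node[anchor=east,color=black] {$\scriptstyle j$};
    \end{tikzpicture}
    \ = \sum_{a=0}^{j-1}\
    \begin{tikzpicture}[anchorbase]
      \draw[->] (-0.6,0.3) -- (-0.6,-1);
      \draw[->] (0,0.3) -- (0,-0.1) arc (180:360:0.3) -- (0.6,0.3);
      \bluedot{(-0.6,-0.35)} node[anchor=east,color=black] {$\scriptstyle j-1-a$};
      \bluedot{(0.6,-0.05)} node[anchor=west,color=black] {$\scriptstyle a$};
    \end{tikzpicture}
    \ ,
  \]
  by a rotation of \eqref{eq:slide} with $f = x_2^j$.  The term indexed by $a$ factors through $E\eta_a$, so its contribution to \eqref{eq:cup-through} factors through $E\phi_a$.
\end{proof}

\subsection{Triangularity}

For an object $X$ and a finite-dimensional vector space $V$, let $X \otimes V$ be the direct sum of copies of $X$ indexed by a basis of $V$.  If a subgroup $K \subseteq S_n$ acts on an object $Y$, then $\Ind_K^{S_n} Y$ is defined as for representations, as a direct sum over cosets.  Invariants are images of averaging idempotents.  Averaging over $S_n$ identifies $Y^K$ with $(\Ind_K^{S_n} Y)^{S_n}$, as one sees by applying $\Hom(X,-)$ for all $X$.

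The morphisms $(E^{n-k}\phi(f)) \circ \tau_{n-k}$, $f \in V_k$, assemble into a morphism
\[
  F^{(m-k)}E^{n-k} \otimes V_k \to E^nF^{(m)}.
\]
It is $(S_{n-k} \times S_k)$-equivariant by \eqref{eq:equivariant}.  We thus obtain an $S_n$-equivariant morphism
\[
  \beta_{n,m} \colon \bigoplus_{k=0}^n \Ind_{S_{n-k} \times S_k}^{S_n} \left( F^{(m-k)}E^{n-k} \otimes V_k \right) \to E^nF^{(m)}.
\]
For example, $\beta_{0,m}$ is the identity, and $\beta_{1,m} = (\tau_1, \phi_0, \dotsc, \phi_{d-1})$.

\begin{lem} \label{lem:triangular}
  Let $M \in \N$.  If $\beta_{1,m}$ is invertible for all $m \le M$, then $\beta_{n,m}$ is invertible for all $m \le M$ and all $n \in \N$.
\end{lem}

\begin{proof}
  Use the monomial basis of $V_k$, and take the shuffles as coset representatives.  The summands of the source are then indexed by the words $\bw$ of length $n$ in the alphabet $\{\star,0,\dotsc,d-1\}$.  If the numerical letters of $\bw$ are $j_1,\dotsc,j_k$, from left to right, the corresponding component is
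  \[
    \beta_\bw = (\pi_\bw F^{(m)}) \circ \left( E^{n-k}\phi(x_1^{j_1} \dotsm x_k^{j_k}) \right) \circ \tau_{n-k}.
  \]
  Here $\pi_\bw \in S_n$ moves the first $n-k$ strands to the positions of the stars and the last $k$ strands to the remaining positions, preserving the order within each group.

  We claim that, for every word $\bw$ of length $n-1$ and every $m$,
  \begin{equation} \label{eq:last-letter}
    \beta_{\bw j} = (E^{n-1}\phi_j) \circ \beta_\bw,
    \qquad
    \beta_{\bw\star} \equiv (E^{n-1}\tau_1) \circ (\beta_\bw E).
  \end{equation}
  The equality is immediate from \eqref{eq:phi-product}.  We prove the congruence by induction on $n$.  If $\bw$ consists only of stars, both sides equal $\tau_n$.  Otherwise, since permuting the first $n-1$ strands preserves $\equiv$, we may assume that all the stars of $\bw$ come first.  Then $\bw = \bv j$ for some word $\bv$ and number $j$, and
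  \begin{align*}
    \beta_{\bv j \star}
    &= (E^{n-2}s^*F^{(m)}) \circ (E^{n-1}\phi_j) \circ \beta_{\bv\star} \\
    &\equiv (E^{n-2}s^*F^{(m)}) \circ (E^{n-1}\phi_j) \circ (E^{n-2}\tau_1) \circ (\beta_\bv E) \\
    &\equiv (E^{n-1}\tau_1) \circ (E^{n-2}\phi_jE) \circ (\beta_\bv E) \\
    &= (E^{n-1}\tau_1) \circ (\beta_{\bv j}E).
  \end{align*}
  The first line holds because $\pi_{\bv j\star} = s_{n-1}^* \pi_{\bv\star j}$.  The second uses the induction hypothesis, whose error terms are disposed of by \eqref{eq:cup-cup}.  The third is \eqref{eq:cup-through}.  This proves the claim.

  Now split the source according to whether the last letter is a star or a number.  Then \eqref{eq:last-letter} says that
  \[
    \beta_{n,m} = (E^{n-1}\beta_{1,m}) \circ
    \begin{pmatrix}
      \beta_{n-1,m}E & 0 \\
      g & \beta_{n-1,m-1}^{\oplus d}
    \end{pmatrix}
  \]
  for some morphism $g$.  The lemma follows by induction on $n$.
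\end{proof}

\begin{prop} \label{prop:key}
  For all $m,n \in \N$, there is an isomorphism
  \[
    \bar\beta_{n,m} \colon \bigoplus_{k=0}^{\min\{m,n\}} F^{(m-k)}E^{(n-k)} \otimes \Lambda_k
    \xrightarrow{\ \cong\ } E^{(n)}F^{(m)},
  \]
  whose component at $f \in \Lambda_k$ is $(e_{(n)}^*F^{(m)}) \circ (E^{(n-k)}\phi(f)) \circ \tau_{n-k}$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:V}, $\bar\beta_{n,m}$ is the morphism induced by $\beta_{n,m}$ on $S_n$-invariants.  So it is invertible whenever $\beta_{n,m}$ is.

  The morphism $\beta_{1,0}$ is the identity, and $\beta_{1,1}$ is invertible by Lemma~\ref{lem:inversion}.  Lemma~\ref{lem:triangular} with $M=1$ therefore shows that
  \[
    \bar\beta_{n,1} \colon FE^{(n)} \oplus (E^{(n-1)})^{\oplus d} \to E^{(n)}F
  \]
  is invertible for every $n$.  Its components are $\tau_n$ and $(e_{(n)}^*F) \circ (E^{(n-1)}\eta_j)$, $0 \le j < d$.  The reflection $\Omega$ of Lemma~\ref{lem:mirror} takes these to $\tau_1$ and $(Ee_{(n)}) \circ (\eta_jF^{(n-1)}) = \phi_j$.  Hence $\beta_{1,n} = \Omega(\bar\beta_{n,1})$ is invertible for every $n$, and Lemma~\ref{lem:triangular} now applies with $M$ arbitrary.
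\end{proof}

\section{The Grothendieck ring} \label{sec:K0}

We write $K_0(\cH^\lambda)$ for the split Grothendieck ring.  Its scalars are never extended from $\Z$.

\subsection{The Heisenberg algebra}

Let $\fh_{d,\Q}$ be the Weyl algebra over $\Q$ with generators $p_n^\pm$, $n \ge 1$, in which generators of the same sign commute and $[p_n^-,p_m^+] = nd\,\delta_{n,m}$.  Regarding the $p_n^\pm$ as power sums, we obtain two copies $\Sym^\pm \subseteq \fh_{d,\Q}$ of the ring $\Sym$ of symmetric functions over $\Z$.  The series $H^\pm(u) = \sum_n h_n^\pm u^n = \exp \sum_n p_n^\pm u^n/n$ satisfy
\[
  H^-(u)H^+(v) = (1-uv)^{-d} H^+(v)H^-(u),
\]
which is \eqref{eq:heis}.  Thus $\fh_d = \Sym^+ \otimes_\Z \Sym^-$ is a subring of $\fh_{d,\Q}$; it is the Heisenberg double of \cite[\S4.1]{MS18}.  The relations \eqref{eq:heis} suffice to bring any product into this ordered form.  Hence $\fh_d$ is generated by the rings $\Sym^+$ and $\Sym^-$ subject only to \eqref{eq:heis}.

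\begin{lem} \label{lem:ideal}
  Every nonzero two-sided ideal $J$ of $\fh_d$ contains a nonzero integer.
\end{lem}

\begin{proof}
  Write elements of the ideal $\Q J$ of $\fh_{d,\Q}$ as polynomials, with the $p_n^+$ to the left of the $p_n^-$.  The commutator with $p_n^\pm$ acts as a nonzero multiple of $\partial/\partial p_n^\mp$.  A nonzero element of $\Q J$ of least degree is therefore a constant.  Now clear denominators.
\end{proof}

\subsection{The embedding}

\begin{theo}[{\cite[Th.~4.4]{MS18}}] \label{theo:main}
  There is an injective ring homomorphism
  \[
    \gamma \colon \fh_d \to K_0(\cH^\lambda)
  \]
  that takes the Schur function $s_\mu^\pm$ to $[\sQ_\pm^\mu]$ for every partition $\mu$.  In particular, $\gamma(h_n^\pm) = [\sQ_\pm^{(n)}]$.
\end{theo}

\begin{proof}
  The Frobenius characteristic identifies $\Sym$ with $\bigoplus_n K_0(\kk S_n)$ under the induction product, and matches $s_\mu$ with $[\kk S_ne_\mu]$; see \cite[\S I.7]{Mac95}.  The assignment $[\kk S_ne] \mapsto [(F^n,e)]$, for idempotents $e \in \kk S_n$, is the map on Grothendieck groups induced by $\kk S_n \to \End(F^n)$.  It is multiplicative, since the product on each side is given by $e \otimes e'$.  So $s_\mu^+ \mapsto [F^\mu]$ defines a ring homomorphism on $\Sym^+$.  Rotation induces an antiautomorphism of $K_0(\cH^\lambda)$, and $\Sym$ is commutative, so $s_\mu^- \mapsto [E^\mu]$ defines a ring homomorphism on $\Sym^-$.

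  By Proposition~\ref{prop:key} and \eqref{eq:dim}, these two homomorphisms respect \eqref{eq:heis}.  They therefore extend to a homomorphism $\gamma$.  Proposition~\ref{prop:order} below shows that $\ker \gamma$ contains no nonzero integer, so $\gamma$ is injective by Lemma~\ref{lem:ideal}.
\end{proof}

\section{Action on multipartitions} \label{sec:model}

This section is independent of Sections~\ref{sec:symmetrizers} and~\ref{sec:K0}.  Fix $z_1,\dotsc,z_d \in \kk$ with sum $\kappa$, no two of which differ by an integer.  One choice is $z_l = (2\kappa+2l-d-1)/(2d)$.

\subsection{Contents and residues}

Let $\cP$ be the set of $d$-tuples of partitions.  The box in row $i$ and column $j$ of the $l$-th partition has \emph{content} $z_l+j-i$.  For $\nu \in \cP$, let $A(\nu)$ and $R(\nu)$ be the sets of contents of its addable and removable boxes.  Within one partition, these contents strictly interlace, beginning and ending with an addable one.  Hence the addable and removable boxes of $\nu$ have pairwise distinct contents, no two elements of $A(\nu)$ differ by $1$, and
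\begin{equation} \label{eq:count}
  |A(\nu)| = |R(\nu)| + d.
\end{equation}
We write $\nu+a$ and $\nu-b$ for the results of adding and removing the boxes of contents $a \in A(\nu)$ and $b \in R(\nu)$.

Define a rational function $G_\nu$, and nonzero scalars $r_\nu(a)$, by
\begin{equation} \label{eq:G}
  G_\nu(u) = \frac{\prod_{b \in R(\nu)} (u-b)}{\prod_{a \in A(\nu)} (u-a)}
  = \sum_{a \in A(\nu)} \frac{r_\nu(a)}{u-a}.
\end{equation}
Adding a box of content $a$ moves $a$ from $A(\nu)$ to $R(\nu+a)$.  For each sign, it also either creates an addable box or destroys a removable box of content $a \pm 1$, but not both.  Therefore
\begin{equation} \label{eq:G-step}
  G_{\nu+a}(u) = \frac{(u-a)^2}{(u-a)^2-1}\, G_\nu(u).
\end{equation}

\begin{lem} \label{lem:residues}
  For distinct $a,b \in A(\nu)$, we have
  \begin{equation} \label{eq:r-step}
    r_{\nu+a}(b) = \frac{r_\nu(b)}{1-(a-b)^{-2}}.
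  \end{equation}
  For $b,b' \in R(\nu)$, and with all sums taken over $a \in A(\nu)$, we have
  \begin{align}
    \sum_a a^j r_\nu(a) &= \delta_{j,d-1} + \kappa\,\delta_{j,d} && (0 \le j \le d), \label{eq:moments} \\
    \sum_a \frac{a^j r_\nu(a)}{a-b} &= 0 && (0 \le j < d), \label{eq:vanish} \\
    \sum_a \frac{r_\nu(a)}{(a-b)(a-b')} &= \delta_{b,b'}\, r_{\nu-b}(b). \label{eq:orth}
  \end{align}
\end{lem}

\begin{proof}
  Taking residues in \eqref{eq:G-step} gives \eqref{eq:r-step}.  Since $G_\varnothing(u) = \prod_l (u-z_l)^{-1}$ and the factor in \eqref{eq:G-step} is $1+O(u^{-2})$, we have $G_\nu(u) = u^{-d} + \kappa u^{-d-1} + O(u^{-d-2})$.  This is \eqref{eq:moments}.

  For $j<d$, the function $u^jG_\nu(u)$ vanishes at infinity, so it equals $\sum_a a^jr_\nu(a)/(u-a)$.  Setting $u=b$ gives \eqref{eq:vanish}.

  The left side of \eqref{eq:orth} is $(G_\nu(b')-G_\nu(b))/(b-b') = 0$ if $b \ne b'$.  If $b=b'$, it is $-G_\nu'(b)$, which equals $r_{\nu-b}(b)$ by \eqref{eq:G-step} applied to $\nu-b$.
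\end{proof}

Define nonzero weights $W(\nu)$ recursively by
\[
  W(\varnothing) = 1, \qquad W(\nu+a) = r_\nu(a) W(\nu).
\]
This is consistent.  Indeed, two different ways of removing a box from an element of $\cP$ lead to $\rho+a$ and $\rho+b$ for some $\rho$.  By induction and \eqref{eq:r-step}, both give the value $W(\rho) r_\rho(a) r_\rho(b)/(1-(a-b)^{-2})$.

\subsection{Definition of the functor}

Let $\cM$ be the category of $\cP \times \cP$ matrices of finite-dimensional vector spaces with finitely many nonzero entries in each row and column.  Morphisms are entrywise linear maps, and the tensor product is $(XY)_{\mu\nu} = \bigoplus_\rho X_{\mu\rho} \otimes Y_{\rho\nu}$.  This category is additive and idempotent complete.

Define objects $F,E$ of $\cM$ by $F_{\nu+a,\nu} = E_{\nu,\nu+a} = \kk$, all other entries being zero.  The $(\mu,\nu)$ entry of a word in $F$ and $E$ has a basis of \emph{walks} $[\mu,\dotsc,\nu]$.  These are read from right to left, with each $F$ adding a box and each $E$ removing one.  In a diagram, the terms of a walk label the regions between the strands.

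In the following formulas, $\xi$ is one box larger than its neighbors and $\rho$ is one box smaller:
\begin{align*}
  \eta[\nu] &= \sum_\xi [\nu,\xi,\nu], &
  \varepsilon[\mu,\rho,\nu] &= \delta_{\mu,\nu} [\nu], \\
  \eta'[\nu] &= \sum_\rho \frac{W(\rho)}{W(\nu)} [\nu,\rho,\nu], &
  \varepsilon'[\mu,\xi,\nu] &= \delta_{\mu,\nu} \frac{W(\xi)}{W(\nu)} [\nu].
\end{align*}
The dot $x$ multiplies $[\nu+a,\nu]$ by $a$.  To define the crossing, fix a starting point $\nu$, and let $v_{a,b}$ be the walk that adds a box of content $a$ and then one of content $b$.  Set
\begin{equation} \label{eq:seminormal}
  s\,v_{a,b} = \frac{1}{b-a}\, v_{a,b} + \left( 1 + \frac{1}{b-a} \right) v_{b,a}.
\end{equation}
Here $v_{b,a}$ is read as zero if the boxes cannot be added in that order, which happens exactly when $b-a = \pm 1$.  The denominator is nonzero: two boxes of equal content lie on one diagonal, so at least two other boxes must be added between them.

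\subsection{Cyclicity}

We use the graphical calculus of pivotal categories in the following form (see \cite[Ch.~2]{TV17} or \cite{Kho10}).  Suppose that $(\eta,\varepsilon)$ and $(\eta',\varepsilon')$ each satisfy the zigzag identities in a monoidal category, and that rotating $x$ or $s$ through $180^\circ$ by means of either pair gives the same morphism.  Then the value of a diagram depends only on its planar isotopy class.

These hypotheses hold in $\cM$.  The zigzag identities for $(\eta,\varepsilon)$ are immediate, and rotation by means of this pair transposes a matrix and reverses the walks.  Each of $\eta'$ and $\varepsilon'$ carries the additional factor $W(\text{inner label})/W(\text{outer label})$.  These factors cancel in a zigzag.  When an endomorphism of $(F^n)_{\mu\nu}$ is rotated, they telescope to $W(\nu)/W(\mu)$ on the nested cups and to $W(\mu)/W(\nu)$ on the nested caps, and again cancel.

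\subsection{The functor is well defined}

\begin{prop} \label{prop:model}
  The formulas above define a $\kk$-linear monoidal functor $\Psi \colon \cH^\lambda \to \cM$.
\end{prop}

\begin{proof}
  As $\cM$ is idempotent complete, it remains only to check \eqref{rel:hecke}--\eqref{rel:EF}.

  \emph{The relations on upward strands.}  Put $q = 1/(b-a)$.  On the span of $v_{a,b}$ and $v_{b,a}$, we have
  \[
    s = \begin{pmatrix} q & 1-q \\ 1+q & -q \end{pmatrix}, \qquad
    x_1 = \begin{pmatrix} a & 0 \\ 0 & b \end{pmatrix}, \qquad
    x_2 = \begin{pmatrix} b & 0 \\ 0 & a \end{pmatrix}.
  \]
  If $v_{b,a}=0$, only the upper left entries are present, and $q = \pm 1$.  In both cases $s^2=1$ and $x_2s-sx_1 = 1 = sx_2-x_1s$.

  Let $B = s_1s_2s_1-s_2s_1s_2$, and consider a walk $v_{a_1,a_2,a_3}$ that adds three boxes.  Their contents are distinct, by the remark after \eqref{eq:seminormal}.  Walks with a given starting point are separated by their eigenvalues for $x_1,x_2,x_3$.  So, by Lemma~\ref{lem:braid}, $Bv_{a_1,a_2,a_3}$ is a multiple of $v_{a_3,a_2,a_1}$, and is zero if that walk does not exist.  If it does exist, none of the three boxes has to precede another, so all six orders are allowed.  To reverse the order, one must take the second term of \eqref{eq:seminormal} at each of the three crossings.  Both $s_1s_2s_1$ and $s_2s_1s_2$ thus give the coefficient $\prod_{i<j} (1 + 1/(a_j-a_i))$.  Hence $B=0$.

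  \emph{Bubbles and the curl.}  The bubble $o_j$ multiplies $[\nu]$ by $\sum_a a^jr_\nu(a)$, so \eqref{rel:bubble} is \eqref{eq:moments}.  The left side of \eqref{rel:curl} multiplies $[\nu,\nu-b]$ by $\sum_a r_\nu(a)/(a-b)$, which is zero by \eqref{eq:vanish}.

  \emph{Double crossings.}  Write $\langle v' \mid g \mid v \rangle$ for the coefficient of the walk $v'$ in $gv$.  The definitions of $t$ and $t'$ give
  \begin{align*}
    \langle \mu,\xi,\nu \mid t \mid \mu,\rho,\nu \rangle
    &= \langle \xi,\nu,\rho \mid s \mid \xi,\mu,\rho \rangle, \\
    \langle \mu,\rho,\nu \mid t' \mid \mu,\xi,\nu \rangle
    &= \frac{W(\xi)W(\rho)}{W(\mu)W(\nu)} \langle \xi,\mu,\rho \mid s \mid \xi,\nu,\rho \rangle.
  \end{align*}
  We check \eqref{rel:FE} and \eqref{rel:EF} in each entry $(\mu,\nu)$.

  Suppose that $\mu \ne \nu$.  Then $\one_{\mu\nu}=0$, so we must show that $t$ and $t'$ are mutually inverse.  The spaces $(FE)_{\mu\nu}$ and $(EF)_{\mu\nu}$ are both zero unless $\mu = \rho+a$ and $\nu = \rho+b$ for some $\rho$.  In that case both are one-dimensional, and the product of the scalars $t$ and $t'$ is
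  \[
    \left( 1+\frac{1}{b-a} \right) \left( 1+\frac{1}{a-b} \right) \frac{r_{\rho+a}(b)}{r_\rho(b)} = 1
  \]
  by \eqref{eq:r-step}.

  Suppose that $\mu=\nu$.  The bases of $(EF)_{\nu\nu}$ and $(FE)_{\nu\nu}$ are indexed by $a \in A(\nu)$ and $b \in R(\nu)$, respectively.  The matrix entries are
  \[
    t_{ab} = \frac{1}{a-b}, \qquad
    t'_{ba} = \frac{r_\nu(a)}{r_{\nu-b}(b)\,(a-b)}, \qquad
    (\eta_j)_a = a^j, \qquad
    (\varepsilon'_j)_a = a^jr_\nu(a).
  \]
  Thus \eqref{eq:orth} says that $t' \circ t = 1$, which is \eqref{rel:FE}.  Similarly, \eqref{eq:vanish} says that $t' \circ \eta_j = 0$ and $\varepsilon'_j \circ t = 0$ for $j<d$, and so $\varepsilon_j^\vee \circ t = 0$.  Since \eqref{rel:bubble} holds, Lemma~\ref{lem:dual} gives $\varepsilon_j^\vee \circ \eta_i = \delta_{i,j}$.  Consequently the column $(t',\varepsilon_0^\vee,\dotsc,\varepsilon_{d-1}^\vee)^T$ is a left inverse of the row $(t,\eta_0,\dotsc,\eta_{d-1})$.  These are square matrices over $\kk$ by \eqref{eq:count}, so the column is also a right inverse.  This is \eqref{rel:EF}.
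\end{proof}

\begin{prop} \label{prop:order}
  The class $[\one]$ has infinite order in $K_0(\cH^\lambda)$.
\end{prop}

\begin{proof}
  The map $[X] \mapsto \dim \Psi(X)_{\varnothing\varnothing}$ is a group homomorphism $K_0(\cH^\lambda) \to \Z$ that takes $[\one]$ to $1$.
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\section{Further directions} \label{sec:further}

\subsection{Other values of the bubble}

We never used that $\kappa$ is an integer.  The proof therefore applies unchanged when the bubble $o_d$ is set equal to any element of $\kk$, as in the specializations considered in \cite{Bru18}.

\subsection{Other Heisenberg categories}

Lemma~\ref{lem:triangular} depends only on the equivariance of $\tau_n$ and the local identities of Lemma~\ref{lem:local}.  It would be interesting to know whether the same induction gives the commutation relations in the quantum and Frobenius versions of the Heisenberg category, without recourse to their basis theorems.  We have not checked this.

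\end{document}
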